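\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\enc}{enc}

\title{A Balanced Linear Threshold Function which is Approximation Resistant on Satisfiable Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a balanced linear threshold function (LTF) for which it is NP-hard to beat a random assignment even when all of the constraints can be satisfied. Potechin's earlier example is known to be hard only on almost satisfiable instances, by way of unique games. We also prove that the sum of squares hierarchy needs linear degree to beat a random assignment for our predicate.
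\end{abstract}

\section{Introduction}
A predicate is approximation resistant if, on almost satisfiable instances of its constraint satisfaction problem (CSP), no efficient algorithm does noticeably better than a random assignment. The strongest form of this property asks for hardness on instances which are fully satisfiable. The two forms really differ. H{\aa}stad \cite{Has01} proved that 3-SAT has the stronger property, while 3-XOR has only the weaker one because of Gaussian elimination.

The best known sufficient conditions for hardness rest on pairwise independence. A balanced pairwise independent distribution of solutions gives unique games hardness \cite{AM09} and sum of squares lower bounds \cite{BCK15,KMOW17}. If the distribution is uniform on a subgroup, Chan \cite{Chan16} gives NP-hardness. None of these results applies to a balanced LTF $\sign(\sum_i c_ix_i)$, since the linear form has mean zero under any such distribution. Many balanced LTFs are in fact approximable \cite{Hast05,ABM10,HP20}, and Austrin, Benabbas, and Magen \cite{ABM10} conjectured that all of them are.

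Potechin \cite{Pot19} refuted this conjecture by constructing a balanced LTF which is unique games hard to approximate. A recent preprint of OpenAI \cite{Ope26a} gives a proof of the unique games conjecture. Together, these results make it NP-hard to distinguish value $1-\epsilon$ from value $\frac12+\epsilon$ for Potechin's predicate. To our knowledge, this is the strongest hardness result for a balanced LTF so far.

This route says nothing about satisfiable instances, as satisfiable unique games are easy. Hardness with perfect completeness has also been obtained recently for $4$-to-$1$ and $2$-to-$1$ games \cite{FMW26,Ope26b}, but the general reduction from such games to satisfiable CSPs \cite{BKLM21} needs a richness property which those theorems do not supply. Approximation resistance on satisfiable instances has instead been proved for particular families of predicates, see e.g.\ \cite{Has01,Wen13,Has14,Hua14}. We know of no balanced LTF among them.

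\subsection{Our results}
\begin{definition}
A balanced LTF is a function $P(x)=\sign(\sum_{i=1}^N c_ix_i)$ on $\{-1,1\}^N$ whose linear form has no constant term and does not vanish on $\{-1,1\}^N$.
\end{definition}
Such a predicate is odd, so a random assignment satisfies half of the constraints in expectation. Both the completeness and the soundness in our main theorem are therefore optimal.

\begin{theorem}\label{main}
There is an explicit balanced LTF $P$ on $9741$ variables such that for every $\epsilon>0$ it is NP-hard to distinguish between the following two cases for an instance of $\mathrm{CSP}(P)$:
\begin{enumerate}
\item Some assignment satisfies every constraint.
\item Every assignment satisfies between a $\frac12-\epsilon$ and a $\frac12+\epsilon$ fraction of the constraints.
\end{enumerate}
\end{theorem}
The only hardness result which we use is the classical one for label cover. In particular, we use none of \cite{Ope26a,Ope26b,FMW26}. For almost satisfiable instances, a smaller predicate is enough.

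\begin{theorem}\label{small}
There is an explicit balanced LTF $P_0$ on $527$ variables for which Theorem \ref{main} holds with the first case replaced by ``some assignment satisfies at least a $1-\epsilon$ fraction of the constraints''.
\end{theorem}
\begin{remark}
No attempt was made in \cite{Pot19} to keep the arity low. Carried out as written, that construction has more than $10^7$ variables before its last step, and the last step squares the arity.
\end{remark}

Potechin pointed out that no sum of squares lower bound was known for his predicate, and asked whether such bounds hold for all unique games hard CSPs. We do not settle the general question, but for our balanced LTFs we get the best possible order of degree.

\begin{theorem}\label{sos}
For each of the predicates $P$ and $P_0$ and each $\epsilon>0$, there is a $\gamma>0$ such that for all large $n$ there is an instance with $n$ variables and $O(n)$ constraints with the following properties:
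\begin{enumerate}
\item There is a pseudo-expectation of degree at least $\gamma n$ which satisfies every constraint.
\item Every assignment satisfies between a $\frac12-\epsilon$ and a $\frac12+\epsilon$ fraction of the constraints.
\end{enumerate}
\end{theorem}

\subsection{Outline}
Section \ref{prelim} contains the definitions. In Section \ref{criterion} we prove a hardness theorem with perfect completeness for a CSP over a larger alphabet. In Section \ref{construction} we construct our LTFs and prove Theorems \ref{main} and \ref{small}. Section \ref{sossection} proves Theorem \ref{sos}, and Section \ref{further} lists some open problems.

\section{Preliminaries}\label{prelim}
All of the groups below are finite vector spaces over $\F_2$, so $-a=a$ and all characters take values in $\{-1,1\}$.

\begin{definition}
For $P:\{-1,1\}^N\to\{-1,1\}$, an instance of $\mathrm{CSP}(P)$ is a nonempty list of constraints $C(x)=P(z_1x_{i_1},\dots,z_Nx_{i_N})$, where the $z_j$ are signs and the indices $i_1,\dots,i_N$ are distinct. The constraint $C$ is satisfied when $C(x)=1$.
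\end{definition}

\begin{definition}
A pseudo-expectation of degree $d$ is a linear functional $\pE$ on the functions of degree at most $d$ on $\{-1,1\}^n$ such that $\pE[1]=1$ and $\pE[p^2]\ge0$ whenever $\deg p\le d/2$. It satisfies a constraint $C$ of arity $N$ if $\pE[(1-C)p]=0$ whenever $\deg p\le d-N$.
\end{definition}

\begin{definition}
A label cover instance consists of a bipartite multigraph with sides $U$ and $W$, label sets $L$ and $K$, and a map $\pi_e:K\to L$ for each edge $e$. A labeling $\lambda$ sends $U$ to $L$ and $W$ to $K$. It satisfies $e=(u,w)$ if $\pi_e(\lambda(w))=\lambda(u)$. The value of the instance is the largest fraction of the edges which a labeling satisfies.

The instance is $\delta$-smooth if for every $w\in W$ and all distinct $k,k'\in K$, a uniformly random edge $e$ at $w$ has $\pi_e(k)=\pi_e(k')$ with probability at most $\delta$.
\end{definition}

We use the following consequence of the PCP theorem and parallel repetition.
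\begin{theorem}[\cite{AS98,ALMSS98,Raz98}]\label{lc}
For every $\delta>0$ there are label sets $L,K$ and a polynomial time reduction from 3-SAT to label cover which sends satisfiable formulas to instances of value $1$ and unsatisfiable formulas to instances of value at most $\delta$.
\end{theorem}
Smoothness was introduced by Khot \cite{Khot02}. We recall how to obtain it.
\begin{lemma}\label{smooth}
In Theorem \ref{lc}, the instances may be taken to be $\delta$-smooth.
\end{lemma}
\begin{proof}
Let $T=\lceil1/\delta\rceil$. Take one new edge for each tuple $(e_1,\dots,e_T,j)$, where the $e_m=(u_m,w_m)$ are old edges and $j\in[T]$. It joins $(j,u_j,(w_m)_{m\ne j})$, whose label set is $L\times K^{T-1}$, to $(w_1,\dots,w_T)$, whose label set is $K^T$. Its map applies $\pi_{e_j}$ to coordinate $j$ and copies the other coordinates.

A perfect labeling of the old instance gives a perfect labeling of the new one. Conversely, once we fix $j$ and $(e_m)_{m\ne j}$, a new labeling induces an old labeling which has to satisfy $e_j$, so the value does not increase. Finally, $j$ is uniform given $(w_1,\dots,w_T)$, and two labels which differ in coordinate $m$ can only collide if $j=m$.
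\end{proof}

\section{Hardness on Satisfiable Instances from a Code with Flags}\label{criterion}
In this section, we prove a version of Chan's theorem \cite{Chan16} with perfect completeness. The price is that each constraint may be excused by a rare event, which we call a flag.

\subsection{Mixing systems}
Let $G=\F_{16}$, let $I=G\cup\{\infty\}$, and let $H\subseteq G^I$ be the extended Reed--Solomon code
\[
H=\{x\in G^I:\ \exists\,\alpha,\beta\in G \text{ such that } x_\infty=\beta \text{ and } x_t=\alpha+\beta t \text{ for all } t\in G\}.
\]
Any two coordinates determine $(\alpha,\beta)$, so the $17$ coordinates of a uniform element of $H$ are uniform and pairwise independent.

\begin{definition}
For $r\ge0$, let $F=\F_2^r$ and $\Sigma=G\times F$. The data of a symbol $(x,\varphi)\in\Sigma$ is $x$. The symbol is flagged if $r>0$ and $\varphi=0$. We let $\cR\subseteq\Sigma^I$ be the set of tuples which contain a flagged symbol or whose data lies in $H$.
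\end{definition}

\begin{definition}
A $\Sigma$-system consists of disjoint sets of vertices $V_t$ for $t\in I$ and a nonempty list of clauses $c=(v_t,s_t)_{t\in I}$ with $v_t\in V_t$ and $s_t\in\Sigma$. Given an assignment $A:\bigcup_tV_t\to\Sigma$, the clause $c$ reads the tuple $(A(v_t)+s_t)_{t\in I}$.

The system is $\epsilon$-mixing if for all functions $f_t:V_t\times\Sigma\to[0,1]$,
\[
\Big|\E_c\prod_{t\in I}f_t(v_t,s_t)-\E_c\prod_{t\in I}\bar f_t(v_t)\Big|\le\epsilon,
\]
where $c$ is a uniformly random clause and $\bar f_t(v)=\E_{s\in\Sigma}f_t(v,s)$.
\end{definition}
In words, the shifts $s_t$ of a mixing system might as well be independent and uniform. We allow arbitrary functions $f_t$ because a boolean assignment will not have to encode any symbol at all.

\begin{theorem}\label{flags}
For every $r\ge1$ and $\epsilon>0$ there is a polynomial time reduction from 3-SAT to $\Sigma$-systems such that
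\begin{enumerate}
\item If the formula is satisfiable then there is an assignment under which every clause reads an element of $\cR$, and all but a $17\cdot2^{-r}$ fraction of the clauses read a tuple whose data lies in $H$.
\item If the formula is unsatisfiable then the system is $\epsilon$-mixing.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof adapts known techniques. Adding up one independent test for each coordinate is Chan's direct sum \cite{Chan16}. Huang \cite{Hua14} combined it with smooth label cover to get perfect completeness for other predicates. Putting noise only where the constraint is already satisfied goes back to H{\aa}stad \cite{Has01}. The second order estimate in Lemma \ref{roundlemma} is a form of the invariance arguments of Chan and of Wenner \cite{Wen13}.
\end{remark}

\subsection{A single round}
Fix $r\ge1$.
\begin{definition}
Given $i\in I$ and a label cover edge $e$, round $i$ on $e$ samples strings $X\in\Sigma^L$ and $Y^t\in G^K$ for $t\ne i$ as follows. The string $X$ is uniform. Then, independently for each $k\in K$,
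\begin{enumerate}
\item If $X_{\pi_e(k)}$ is not flagged, choose a uniform $h\in H$ such that $h_i$ is the data of $X_{\pi_e(k)}$, and set $Y^t_k=h_t$ for all $t\ne i$.
\item If $X_{\pi_e(k)}$ is flagged, choose the symbols $(Y^t_k)_{t\ne i}$ independently and uniformly.
\end{enumerate}
\end{definition}
By pairwise independence, each single string $Y^t$ is uniform on $G^K$ even after conditioning on $X$.

\begin{lemma}\label{roundlemma}
For every $\epsilon>0$ there is a $\delta>0$, depending only on $\epsilon$ and $r$, such that the following holds for every $\delta$-smooth label cover instance of value at most $\delta$. Let $i\in I$. For $u\in U$ let $\xi_u:\Sigma^L\to[-1,1]$ have mean zero, and for $t\ne i$ and $w\in W$ let $q_{t,w}:G^K\to[-1,1]$. Then
\[
\Big|\E\Big[\xi_u(X)\prod_{t\ne i}q_{t,w}(Y^t)\Big]\Big|\le\epsilon,
\]
where $e=(u,w)$ is a uniform edge and the strings come from round $i$ on $e$.
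\end{lemma}
\begin{proof}
In the first two steps we fix $e$ and drop $e,u,w$ from the notation. Let
\[
\Psi(X)=\E\Big[\prod_{t\neq i}q_t(Y^t)\ \Big|\ X\Big].
\]
Write $q_t=\sum_\chi\hat q_t(\chi)\chi$, where $\chi$ ranges over the characters of $G^K$. Let $\supp\chi\subseteq K$ be the set of coordinates on which $\chi$ depends, and let $\pi(\chi)=\pi(\supp\chi)$.

\medskip\noindent\emph{Step 1: The effect of one coordinate.} For $l\in L$, let $\mathcal E_{l,\chi}$ be the event that $X_{l'}$ is unflagged for all $l'\in\pi(\chi)\setminus\{l\}$. We claim that there is a function $\Psi_l(X)$ which does not depend on $X_l$ such that for all $X$,
\begin{equation}\label{onecoord}
|\Psi(X)-\Psi_l(X)|\le8\sum_{t\ne i}\ \sum_{\chi:\,l\in\pi(\chi)}\hat q_t(\chi)^2\,\one[\mathcal E_{l,\chi}].
\end{equation}
Fix all coordinates of $X$ other than $X_l$. Let $q'_t$ be $q_t$ averaged over the coordinates in $\pi^{-1}(l')$ for all $l'\ne l$ such that $X_{l'}$ is flagged. Given $X$, these coordinates are uniform and independent, both across $t$ and of everything else. Thus $\Psi(X)=\E[\prod_tq'_t(Y^t)\mid X]$.

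Let $q''_t$ be $q'_t$ averaged over the coordinates in $\pi^{-1}(l)$, and let $d_t=q'_t-q''_t$. Order the indices $t$ arbitrarily. Telescoping twice gives
\[
\prod_tq'_t=\prod_tq''_t+\sum_td_t\prod_{m\ne t}q''_m+\sum_{s<t}d_sd_t\prod_{m<s}q'_m\prod_{m>s,\,m\ne t}q''_m .
\]
We evaluate each function on its own string and take expectations given $X$.
\begin{enumerate}
\item The first term does not involve the coordinates in $\pi^{-1}(l)$, so its expectation does not depend on $X_l$. We take this expectation to be $\Psi_l(X)$.
\item Each term in the first sum has expectation zero. Indeed, if we also condition on all of the strings outside of $\pi^{-1}(l)$, then each $q''_m$ is fixed, $Y^t$ is still uniform on $\pi^{-1}(l)$, and $d_t$ averages to zero.
\item Since there are $16$ indices, the last sum has absolute value at most $\sum_{s<t}|d_sd_t|\le8\sum_td_t^2$. Since $Y^t$ is uniform given $X$, Parseval's identity gives
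\[
\E[d_t(Y^t)^2\mid X]=\sum_{\chi:\,l\in\pi(\chi)}\hat q_t(\chi)^2\,\one[\mathcal E_{l,\chi}].
\]
\end{enumerate}
This proves (\ref{onecoord}).

\medskip\noindent\emph{Step 2: Summing over the coordinates.} Order $L$ and let $\Delta_l=\E[\xi\mid X_{\le l}]-\E[\xi\mid X_{<l}]$. Since $\xi$ has mean zero, $\xi=\sum_l\Delta_l$. The numbers $p_u(l)=\E[\Delta_l^2]$ depend only on $u$ and $l$, and they sum to $\E[\xi^2]\le1$. For $S\subseteq L$ write $p_u(S)=\sum_{l\in S}p_u(l)$.

As $\Delta_l$ averages to zero over $X_l$, we have $\E[\Delta_l\Psi_l]=0$, and hence $\E[\xi\Psi]=\sum_l\E[\Delta_l(\Psi-\Psi_l)]$. Let $\theta=1-2^{-r}$. For $l\in\pi(\chi)$, Cauchy--Schwarz gives
\[
\E\big[|\Delta_l|\,\one[\mathcal E_{l,\chi}]\big]\le\sqrt{p_u(l)}\;\theta^{(|\pi(\chi)|-1)/2}.
\]
Also, $\sum_{l\in S}\sqrt{p_u(l)}\le\sqrt{|S|\,p_u(S)}$. Setting $\kappa(j)=\sqrt j\,\theta^{(j-1)/2}$ and using (\ref{onecoord}), we obtain
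\begin{equation}\label{peredge}
|\E[\xi\Psi]|\le8\sum_{t\ne i}\sum_\chi\hat q_t(\chi)^2\,\kappa(|\pi(\chi)|)\sqrt{p_u(\pi(\chi))}.
\end{equation}
Note that $\kappa(0)=0$ and $\kappa(j)\to0$ as $j\to\infty$. Let $\kappa^*=\max_j\kappa(j)$.

\medskip\noindent\emph{Step 3: Decoding.} Choose a uniform edge $e=(u,w)$ and a uniform $t\ne i$. Then choose $\chi$ with probability $\hat q_{t,w}(\chi)^2$, giving any leftover probability to the trivial character. Given $w$, the character $\chi$ is independent of $e$. By (\ref{peredge}), the quantity in the lemma is at most
\[
128\,\E\Big[\kappa(|\pi_e(\chi)|)\sqrt{p_u(\pi_e(\chi))}\Big].
\]
We fix an integer $D\ge1$ and split this expectation into three parts.
\begin{enumerate}
\item $1\le|\supp\chi|\le D$. Label each $u$ by $l$ with probability $p_u(l)$. Label each $w$ by sampling $t$ and $\chi$ as above and taking a uniform element of $\supp\chi$. In the remaining cases use any label. In expectation, the fraction of satisfied edges is at least $\frac1D\E[p_u(\pi_e(\chi))\one[|\supp\chi|\le D]]$, and this fraction is at most $\delta$. By Jensen's inequality, this part is at most $\kappa^*\sqrt{D\delta}$.
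\item $|\supp\chi|>D$ and $|\pi_e(\chi)|<D$. Given $w$ and $\chi$, fix $D$ elements of $\supp\chi$. Two of them must collide under $\pi_e$, which has probability at most $D^2\delta$ by smoothness. This part is at most $\kappa^*D^2\delta$.
\item $|\supp\chi|>D$ and $|\pi_e(\chi)|\ge D$. This part is at most $\max_{j\ge D}\kappa(j)$.
\end{enumerate}
Taking $D$ large and then $\delta$ small completes the proof.
\end{proof}

\subsection{Combining the rounds}
\begin{proof}[Proof of Theorem \ref{flags}]
Take $\delta$ from Lemma \ref{roundlemma} with $\epsilon/17$ in place of $\epsilon$, and take the label cover instance from Lemma \ref{smooth}. The set $V_t$ has one vertex for each tuple $(u,X;(w_i,Y^i)_{i\ne t})$ with $u\in U$, $X\in\Sigma^L$, $w_i\in W$, and $Y^i\in G^K$. Different sets $V_t$ use different copies of these tuples. We generate a clause as follows.
\begin{enumerate}
\item Independently for each $i\in I$, choose a uniform edge $e_i=(u_i,w_i)$ and run round $i$ on $e_i$. Call the resulting strings $X^i$ and $(Y^{i,t})_{t\ne i}$.
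\item Choose independent uniform shifts $s_t\in\Sigma$ and take
\[
v_t=\big(u_t,\ X^t+s_t;\ (w_i,Y^{i,t})_{i\ne t}\big),
\]
where $s_t$ is added to every coordinate of $X^t$.
\end{enumerate}
This experiment uses $17$ uniform edges and a fixed number of fair bits. We list one clause for each outcome, which takes polynomial time.

For the first statement, let $\lambda$ satisfy every edge and define
\[
A\big(u,X;(w_i,Y^i)_{i\ne t}\big)=X_{\lambda(u)}+\Big(\sum_{i\ne t}Y^i_{\lambda(w_i)},\,0\Big).
\]
The two copies of $s_t$ cancel, so in position $t$ the clause reads $X^t_{\lambda(u_t)}+(\sum_{i\ne t}Y^{i,t}_{\lambda(w_i)},0)$. This symbol is flagged exactly when $X^t_{\lambda(u_t)}$ is flagged, which has probability $2^{-r}$. Suppose that no position is flagged. Since $\pi_{e_i}(\lambda(w_i))=\lambda(u_i)$, round $i$ then supplies a codeword of $H$ whose coordinate $i$ is the data of $X^i_{\lambda(u_i)}$ and whose coordinate $t\ne i$ is $Y^{i,t}_{\lambda(w_i)}$. The data read by the clause is the sum of these $17$ codewords, so it lies in $H$.

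For the second statement, order $I$ and write
\[
\prod_tf_t-\prod_t\bar f_t=\sum_{i\in I}\Big(\prod_{t<i}\bar f_t\Big)(f_i-\bar f_i)\Big(\prod_{t>i}f_t\Big).
\]
Consider term $i$. Condition on all edges and strings from the other rounds and on all shifts other than $s_i$. For $t\ne i$, the factor with index $t$ is now a function $q_{t,w_i}(Y^{i,t})$ with values in $[0,1]$. The shift $s_i$ only appears in the factor with index $i$. Averaging over it turns this factor into $\xi_{u_i}(X^i)$, where
\[
\xi_u(X)=\E_{s}\big[f_i((u,X+s;\cdots),s)-\bar f_i(u,X+s;\cdots)\big]\in[-1,1]
\]
and the dots stand for the values we conditioned on. If $X$ is uniform then $X+s$ is uniform and independent of $s$, so $\xi_u$ has mean zero. By Lemma \ref{roundlemma}, the expectation of term $i$ has absolute value at most $\epsilon/17$. Summing over $i$ finishes the proof.
\end{proof}

\section{An Approximation Resistant LTF}\label{construction}
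In this section, we construct a balanced LTF $P_r$ for $r=0$ and for each $r\ge8$. The predicate $P$ in Theorem \ref{main} is $P_8$.

\subsection{Overview of the construction}
We keep two ideas from \cite{Pot19}. The first is to start with a core over a larger alphabet in which rare large values separate the mean of a linear form from its median. The second is to give linear tests overwhelming weights, so that inputs which fail a test cancel out under a group of symmetries. Our core and our tests are different. The steps are as follows.
\begin{enumerate}
\item In Subsection \ref{coresub}, we find a sum of functions of single symbols which is positive on all of $\cR$ but on only half of $\Sigma^I$.
\item In Subsection \ref{blocksub}, we encode each symbol as a block of boolean variables. The tests on a block change sign under the shifts which a $\Sigma$-system already applies, so there is no need for a second predicate with negated tests.
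\item These tests only determine a block up to sign. In Subsection \ref{predicatesub}, further tests force the $16$ blocks indexed by $G$ to share a sign. The block indexed by $\infty$ may have either sign, so we balance the core for both possibilities.
\end{enumerate}

\subsection{Core of the construction}\label{coresub}
We call a function on $\Sigma$ split if it has the form $g(x,\varphi)=g'(x)+g''(\varphi)$.
\begin{lemma}\label{core}
Let $r=0$ or $r\ge8$. There are split functions $g_t:\Sigma\to\mathbb Z$ for $t\in I$ and rational numbers $m_+,m_-$ such that the two functions
\[
S_\pm(a)=\sum_{t\in G}g_t(a_t)\pm g_\infty(a_\infty)-m_\pm
\]
have the following properties:
\begin{enumerate}
\item Each of $S_+$ and $S_-$ is positive on exactly half of $\Sigma^I$ and negative on the other half.
\item $S_+$ is positive on $\cR$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a bijection $\iota:G\to\{0,\dots,15\}$. Give $x\in G$ the weight $17^{\iota(x)}$, and let $B=\sum_{j=0}^{15}17^j$ be the total weight. For a symbol $a$ with data $x$, define
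\[
h_t(a)=17^{\iota(x)}+B\,\one[a\text{ is flagged}]\quad(t\in G),\qquad
h_\infty(a)=B\,\one[x=0]+B\,\one[a\text{ is flagged}].
\]
For a tuple $a\in\Sigma^I$, let $h(a)=\sum_{t\in I}h_t(a_t)$.

We first observe that $h\ge B$ on $\cR$. This is clear if some symbol is flagged or $x_\infty=0$. Otherwise $x_t=\alpha+\beta t$ with $\beta\ne0$, so $(x_t)_{t\in G}$ lists each element of $G$ once and $h(a)=B$.

We next show that $h<B$ on more than half of $\Sigma^I$. For $0\le j\le5$, consider the event that each of the $j$ heaviest elements of $G$ occurs exactly once in $(x_t)_{t\in G}$ and the next heaviest element does not occur. On this event,
\[
\sum_{t\in G}17^{\iota(x_t)}\le\sum_{m=16-j}^{15}17^m+16\cdot17^{14-j}<\sum_{m=15-j}^{15}17^m\le B.
\]
These six events are disjoint, and event $j$ has probability $\frac{16!}{(16-j)!}\cdot\frac{(15-j)^{16-j}}{16^{16}}$. Rounded down, the probabilities are
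\[
0.3560,\quad0.1349,\quad0.0512,\quad0.0194,\quad0.0074,\quad0.0028,
\]
which add up to $0.5717$. Independently, $x_\infty\ne0$ with probability $\frac{15}{16}$, and no symbol is flagged with probability at least $1-\frac{17}{256}$. Thus
\[
\Pr[h<B]\ge0.5717\cdot\frac{15}{16}\cdot\frac{239}{256}>0.5003.
\]

It remains to make the balance exact. Let $M=|\Sigma|$, fix a bijection $\iota':F\to\{0,\dots,2^r-1\}$, and number the symbols by $\nu(x,\varphi)=\iota(x)+16\iota'(\varphi)\in\{0,\dots,M-1\}$. Set $\iota(\infty)=16$ and take
\[
g_t(a)=M^{17}h_t(a)+M^{\iota(t)}\nu(a).
\]
These functions are split. For either sign, the residue of $\sum_{t\in G}g_t(a_t)\pm g_\infty(a_\infty)$ modulo $M^{17}$ determines the tuple $a$ through its digits in base $M$. The sum therefore takes $M^{17}$ distinct values. We take $m_\pm$ to be the average of the two middle values, which gives the first property.

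Since $0\le\sum_{t\in I}M^{\iota(t)}\nu(a_t)<M^{17}$, we have $S_+(a)>S_+(a')$ whenever $h(a)>h(a')$. Each element of $\cR$ thus has a larger value of $S_+$ than more than half of $\Sigma^I$, which gives the second property.
\end{proof}

\subsection{Expressing symbols with boolean variables}\label{blocksub}
Let $n_0=31$ and let $n_r=2^{r+1}+61$ for $r\ge2$.
\begin{lemma}\label{blocks}
Let $r=0$ or $r\ge2$. There are an action of $\Sigma$ on $\mathbb R^{n_r}$ by signed permutations of the coordinates, a map $\enc:\Sigma\to\{-1,1\}^{n_r}$, and a finite list of integer linear forms, called tests, such that
\begin{enumerate}
\item $s\cdot\enc(a)=\enc(a+s)$ for all $s,a\in\Sigma$.
\item For each test $T$ there is a nontrivial character $\chi_T$ of $\Sigma$ with $T(s\cdot b)=\chi_T(s)T(b)$ for all $s$ and $b$.
\item All of the tests vanish at $b\in\{-1,1\}^{n_r}$ if and only if $b=\sigma\enc(a)$ for some $\sigma\in\{-1,1\}$ and $a\in\Sigma$. We call such a block $b$ valid, with sign $\sigma$ and symbol $a$.
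\item For each split function $g:\Sigma\to\mathbb Z$ there is a rational linear form $\ell_g$ such that $\ell_g(\sigma\enc(a))=\sigma g(a)$ for all $\sigma$ and $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first describe a basic block over an $\F_2$-vector space $J$ of size $Q\ge4$. It has a variable $y_c$ for each $c\in J$ and a variable $z_\chi$ for each nontrivial character $\chi$ of $J$, so it has $2Q-1$ variables. The action and the tests are
\[
(s\cdot y)_c=y_{c+s},\qquad(s\cdot z)_\chi=\chi(s)z_\chi,\qquad T_\chi=\sum_{c\in J}\chi(c)y_c-2z_\chi.
\]
The encoding of $a$ has $y_a=1$, $y_c=-1$ for $c\ne a$, and $z_\chi=\chi(a)$. The first two properties are immediate, and the tests vanish on $\pm\enc(a)$.

Conversely, suppose that the tests vanish at a boolean point. Then $(\sum_c\chi(c)y_c)^2=4$ for each nontrivial $\chi$, so Parseval's identity gives
\[
\Big(\sum_cy_c\Big)^2=Q^2-4(Q-1)=(Q-2)^2.
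\]
Hence exactly one entry of $y$ differs from the others. The tests then determine $z$, so the block is $\pm\enc(a)$ for some $a$.

On $\sigma\enc(a)$, the linear form $\ell_1=-\frac1{Q-2}\sum_cy_c$ equals $\sigma$, and $\frac12(y_c+\ell_1)$ equals $\sigma\one[c=a]$. For any $g:J\to\mathbb Z$ we can therefore take $\ell_g=\frac12\sum_cg(c)(y_c+\ell_1)$. Taking $J=G$ proves the lemma for $r=0$.

For $r\ge2$ we could take $J=\Sigma$, but the following uses fewer variables. Fix surjective $\F_2$-linear maps $\rho:G\to\F_2^2$ and $\rho':F\to\F_2^2$. Concatenate three basic blocks, over $G$, $F$, and $\F_2^2\times\F_2^2$. This gives $31+(2^{r+1}-1)+31=n_r$ variables. A symbol $(x,\varphi)$ acts on these blocks, and is encoded in them, through its images $x$, $\varphi$, and $(\rho x,\rho'\varphi)$. We keep the tests of all three blocks. For each nontrivial character $\omega$ of $\F_2^2$, we add the two tests
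\[
z^{(1)}_{\omega\circ\rho}-z^{(3)}_{\omega\otimes1}\qquad\text{and}\qquad z^{(2)}_{\omega\circ\rho'}-z^{(3)}_{1\otimes\omega},
\]
where the superscript indicates the block. The first two properties still hold, and all of the tests vanish on $\pm\enc(a)$.

If all of the tests vanish at a boolean point, then the three blocks are valid, say with signs $\sigma_1,\sigma_2,\sigma_3$ and symbols $x$, $\varphi$, $(j,j')$. The added tests give $\sigma_1\omega(\rho x)=\sigma_3\omega(j)$ for the three nontrivial characters $\omega$. The product of these characters is trivial, so multiplying the three equations gives $\sigma_1=\sigma_3$. It follows that $j=\rho x$. In the same way, $\sigma_2=\sigma_3$ and $j'=\rho'\varphi$. This proves the third property. For the fourth, add the form for $g'$ on the first block to the form for $g''$ on the second block.
\end{proof}

\subsection{The predicate}\label{predicatesub}
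Let $r=0$ or $r\ge8$. The predicate $P_r$ has $N=17n_r$ variables, arranged in blocks $b=(b_t)_{t\in I}$. For $r=0$ and $r=8$ this gives $N=527$ and $N=9741$. Recall that $\ell_1$ returns the sign of a valid block.

\begin{definition}
We define $P_r(b)$ to be the sign of the first nonzero entry in the following list of linear forms:
\begin{enumerate}
\item The forms $T(b_t)$, for all tests $T$ and all $t\in I$, in any fixed order.
\item The forms $D_\psi(b)=\sum_{t\in G}\psi(t)\ell_1(b_t)$, for all nontrivial characters $\psi$ of $G$, in any fixed order.
\item The form
\[
O(b)=\sum_{t\in I}\ell_{g_t}(b_t)-\frac{m_++m_-}{2}\,\ell_1(b_0)-\frac{m_+-m_-}{2}\,\ell_1(b_\infty).
\]
\end{enumerate}
\end{definition}

The forms of the first two kinds all vanish exactly when every block is valid and the blocks $(b_t)_{t\in G}$ have a common sign $\sigma$. In this case, if $a\in\Sigma^I$ is the tuple of symbols then
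\begin{equation}\label{objective}
O(b)=\begin{cases}\sigma S_+(a)&\text{if $b_\infty$ has sign $\sigma$,}\\ \sigma S_-(a)&\text{if $b_\infty$ has sign $-\sigma$.}\end{cases}
\end{equation}
By Lemma \ref{core} this is nonzero, so $P_r$ is well defined.

\begin{lemma}
$P_r$ is a balanced LTF.
\end{lemma}
\begin{proof}
Multiply the forms in the list by positive integers to obtain integer forms $\mu_1,\dots,\mu_k$. Let $\Lambda$ be an integer such that $|\mu_j|\le\Lambda-1$ on $\{-1,1\}^N$ for all $j$. Suppose that $\mu_j(b)$ is the first nonzero entry. In the sum $\sum_{m=1}^k\Lambda^{k-m}\mu_m(b)$, term $j$ has absolute value at least $\Lambda^{k-j}$, while the later terms have total absolute value at most $\Lambda^{k-j}-1$. Thus this sum is nonzero and has sign $P_r(b)$.
\end{proof}

For $s\in\Sigma^I$, write $s\cdot b=(s_t\cdot b_t)_{t\in I}$. For $\tau\in G$, write $b^\tau=(b_{t+\tau})_{t\in I}$, where $\infty+\tau=\infty$. The next lemma contains everything which we need to know about $P_r$.

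\begin{lemma}\label{key}\
\begin{enumerate}
\item If $a\in\cR$ and $b=(\enc(a_t))_{t\in I}$ then $P_r(b^\tau)=1$ for all $\tau\in G$.
\item For every $b\in\{-1,1\}^N$, we have $\E_{s\in\Sigma^I,\,\tau\in G}\big[P_r((s\cdot b)^\tau)\big]=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Translating the positions by $\tau$ sends the codeword given by $(\alpha,\beta)$ to the codeword given by $(\alpha+\beta\tau,\beta)$. It therefore preserves $\cR$, and the first statement follows from (\ref{objective}) and Lemma \ref{core}.

For the second statement, note that shifts preserve the validity and the sign of a block. There are three cases.
\begin{enumerate}
\item Some block of $b$ is not valid. Fix $\tau$. A test $T$ in position $t$ has value $\chi_T(s_{t+\tau})T(b_{t+\tau})$. The first nonzero entry of the list is thus the same test for all $s$. Since $\chi_T$ is nontrivial, the sign of this entry averages to zero.
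\item All blocks are valid, but the signs of $(b_t)_{t\in G}$ are not all equal. The forms of the first kind vanish for all $s$ and $\tau$, and $D_\psi((s\cdot b)^\tau)=\psi(\tau)D_\psi(b)$. The first nonzero entry is thus the same $D_\psi$ for all $s$ and $\tau$, and its sign averages to zero over $\tau$.
\item All blocks are valid and $(b_t)_{t\in G}$ have a common sign. Fix $\tau$. As $s$ varies, the signs stay fixed and the tuple of symbols is uniform on $\Sigma^I$. By (\ref{objective}) and Lemma \ref{core}, $O$ is positive exactly half of the time. \qedhere
\end{enumerate}
\end{proof}

\subsection{Putting everything together}
\begin{definition}
Given a $\Sigma$-system $\Phi$, we define an instance $\Phi^*$ of $\mathrm{CSP}(P_r)$ as follows. Each vertex $v$ has a block $b_v$ of $n_r$ boolean variables. Each clause $(v_t,s_t)_{t\in I}$ gives the $16$ constraints
\[
P_r\big(((s_t\cdot b_{v_t})_{t\in I})^\tau\big),\qquad\tau\in G.
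\]
\end{definition}
The vertices of a clause are distinct and shifts act by signed permutations, so each constraint applies $P_r$ to literals of $N$ distinct variables.

\begin{lemma}\label{transfer}\
\begin{enumerate}
\item If a clause reads an element of $\cR$ under $A$, then the assignment $b_v=\enc(A(v))$ satisfies all $16$ of its constraints.
\item If $\Phi$ is $\epsilon$-mixing, then every assignment satisfies between a $\frac12-2^N\epsilon$ and a $\frac12+2^N\epsilon$ fraction of the constraints of $\Phi^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement follows from Lemma \ref{key}, as $s\cdot\enc(A(v))=\enc(A(v)+s)$.

For the second statement, fix an assignment $(b_v)$. For $b'\in\{-1,1\}^N$, let $\bar P(b')=\E_\tau P_r((b')^\tau)$ and let $f_{t,b'}(v,s)=\one[s\cdot b_v=b'_t]$. The average of the $\pm1$ values of the constraints is
\[
\sum_{b'\in\{-1,1\}^N}\bar P(b')\ \E_c\prod_{t\in I}f_{t,b'}(v_t,s_t).
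\]
Replacing each $f_{t,b'}$ by $\bar f_{t,b'}$ changes this by at most $2^N\epsilon$. The result is $\E_c\,\E_{s'\in\Sigma^I}\bar P(s'\cdot(b_{v_t})_{t\in I})$, which is zero by Lemma \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{flags} with $r=8$ and mixing parameter $2^{-N}\epsilon$, and output $\Phi^*$. Lemma \ref{transfer} gives both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Apply Theorem \ref{flags} with mixing parameter $2^{-527}\epsilon$ and any $r\ge1$ such that $17\cdot2^{-r}\le\epsilon$. Replace each shift by its data to obtain a $G$-system. This preserves mixing, since functions on $V_t\times G$ are a special case of functions on $V_t\times\Sigma$. If the formula is satisfiable, then under the data part of the assignment from Theorem \ref{flags}, all but an $\epsilon$ fraction of the clauses read an element of $H$. Now apply Lemma \ref{transfer} for $P_0$.
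\end{proof}

\begin{remark}
The proof of Theorem \ref{main} works for $P_r$ for every $r\ge8$. If we start the list with a test $\sum_{c\in F}\chi(c)y_c-2z_\chi$, then $P_r$ agrees with the majority of the $2^r$ literals $\chi(c)y_c$ whenever their sum has absolute value more than $2$. This covers all but an $O(2^{-r/2})$ fraction of the inputs. So a balanced LTF can be approximation resistant on satisfiable instances while being arbitrarily close in Hamming distance to a majority function.
\end{remark}

\section{Sum of Squares Lower Bounds}\label{sossection}
In this section, we prove Theorem \ref{sos} by applying Lemma \ref{transfer} to a random system. The pseudo-expectation is the standard one for expanding systems of linear equations, due to Grigoriev, Schoenebeck, and Tulsiani \cite{Gri01,Sch08,Tul09}. We include the argument because we need the same system to be mixing. As before, $r=0$ or $r\ge8$, and $M=|\Sigma|$.

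\begin{lemma}\label{random}
For every $\epsilon>0$ there are $C,\eta>0$ such that for all large $m$ there is an $\epsilon$-mixing $\Sigma$-system with $|V_t|=m$ for all $t$ and with $Cm$ clauses, in which any $j\le\eta m$ clauses contain at least $(17-\frac54)j$ distinct vertices.
\end{lemma}
\begin{proof}
Take $C=\lceil40M/\epsilon^2\rceil$ and choose the clauses independently and uniformly.

The difference in the definition of mixing is linear in each $f_t$, so it is enough to consider the $2^{17Mm}$ choices of $\{0,1\}$-valued functions. For each choice, the difference is an average of $Cm$ independent random variables in $[-1,1]$ with mean zero. By Hoeffding's inequality, mixing fails with probability at most $2^{17Mm}\cdot2e^{-\epsilon^2Cm/2}=o(1)$.

Now reveal the $17j$ vertices of $j$ given clauses one at a time. Each one repeats an earlier vertex with conditional probability at most $j/m$. The probability of more than $\frac54j$ repeats is therefore at most $2^{17j}(j/m)^{5j/4}$. For small enough $\eta$, the probability that this happens for some set of at most $\eta m$ clauses is at most
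\[
\sum_{1\le j\le\eta m}\Big(\frac{eCm}{j}\Big)^j2^{17j}\Big(\frac jm\Big)^{5j/4}\le\sum_{j\ge1}\big(2^{17}eC\eta^{1/4}\big)^j\le\frac13 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sos}]
Take $m=\lfloor n/N\rfloor$ and let $\Phi$ be the system from Lemma \ref{random} with mixing parameter $2^{-N}\epsilon$. We use the instance $\Phi^*$, padded with unused variables so that it has $n$ variables. The second property follows from Lemma \ref{transfer}.

For the first property, we begin with functions of an assignment $A\in\Sigma^V$, where $V=\bigcup_tV_t$. The weight $|\chi|$ of a character of $\Sigma^V$ is the number of vertices on which it depends. The degree of a function is the largest weight in its Fourier expansion.

Let $H^\perp$ be the group of characters of $\Sigma^I$ which are trivial on all tuples whose data lies in $H$. By pairwise independence, each nontrivial element of $H^\perp$ depends on at least three positions. A derivation is a family $\zeta=(\zeta_c)$ of elements of $H^\perp$ indexed by the clauses. Its length is the number of nontrivial $\zeta_c$. We define a sign $\mathrm{sgn}(\zeta)$ and a character $\chi_\zeta$ of $\Sigma^V$ by
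\[
\prod_c\zeta_c(\text{the tuple which $c$ reads under $A$})=\mathrm{sgn}(\zeta)\chi_\zeta(A).
\]
Both are multiplicative in $\zeta$.

Suppose that $\zeta$ has length $j\le\eta m$. Among the $j$ clauses involved, at least $2(17-\frac54)j-17j=14.5j$ vertices occur exactly once. Each nontrivial $\zeta_c$ ignores at most $14$ positions, so
\begin{equation}\label{width}
|\chi_\zeta|\ge j/2.
\end{equation}

Let $d=\lfloor\eta m/4\rfloor$. Call a character $\chi$ of weight at most $d$ forced if $\chi=\chi_\zeta$ for a derivation $\zeta$ of length at most $2d$. This derivation is unique, by (\ref{width}) applied to the product of two such derivations. Define $\pE[\chi]=\mathrm{sgn}(\zeta)$ if $\chi$ is forced and $\pE[\chi]=0$ otherwise, and extend linearly. Then $\pE[1]=1$.

If $\chi$ and $\chi'$ are forced and $|\chi\chi'|\le d$, then the product of their derivations has length at most $4d\le\eta m$, and hence at most $2d$ by (\ref{width}). So $\chi\chi'$ is forced. It follows that
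\begin{equation}\label{mult}
\pE[\chi\chi']=\pE[\chi]\,\pE[\chi']\quad\text{whenever $\chi$ is forced and }|\chi'|,|\chi\chi'|\le d.
\end{equation}
Indeed, if $\chi'$ is not forced then $\chi\chi'$ is not forced either, and both sides are zero. We now make two observations.
\begin{enumerate}
\item On characters of weight at most $d/2$, ``$\chi\chi'$ is forced'' is an equivalence relation. Between different classes, $\pE[\chi\chi']=0$. Within the class of $\chi_0$, (\ref{mult}) gives $\pE[\chi\chi']=\pE[\chi\chi_0]\,\pE[\chi'\chi_0]$. The matrix $(\pE[\chi\chi'])$ is thus a direct sum of positive semidefinite blocks of rank one, so $\pE[p^2]\ge0$ when $\deg p\le d/2$.
\item Let $\one_c(A)$ indicate that the data read by clause $c$ lies in $H$. This function is the average of $\mathrm{sgn}(\zeta)\chi_\zeta$ over the derivations which are trivial outside of $c$. For large $n$ all of these characters are forced, so (\ref{mult}) gives $\pE[(1-\one_c)q]=0$ when $\deg q\le d-17$.
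\end{enumerate}

Finally, we evaluate a polynomial in the boolean variables by substituting $b_v=\enc(A(v))$, setting the unused variables to $1$, and applying $\pE$. The substitution does not increase the degree, so this is a pseudo-expectation of degree $d=\Omega(n)$.

Let $C'$ be a constraint which comes from clause $c$ and let $\deg p\le d-N$. After the substitution, $1-C'$ has degree at most $17$. By Lemma \ref{transfer}, it vanishes whenever $\one_c=1$. Hence $q=(1-C')p$ has degree at most $d-17$ and satisfies $q=(1-\one_c)q$. By the second observation, $\pE[q]=0$, so the pseudo-expectation satisfies $C'$.
\end{proof}

\section{Further Work}\label{further}
We end with some questions which our results leave open.
\begin{enumerate}
\item What is the smallest arity of an approximation resistant balanced LTF? Is $P_0$ already approximation resistant on satisfiable instances?
\item The weights of our predicates are enormous. How small can the integer weights of an approximation resistant balanced LTF be?
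\item Our sum of squares bound uses the linear code behind our core. Does a linear degree bound hold for the predicate of \cite{Pot19}, or for every approximation resistant balanced LTF?
\end{enumerate}

\end{document}
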